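# A short proof of multi-bubble blow-up for the rough mass-critical Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su and Zhang proved existence and conditional uniqueness of multi-bubble blow-up solutions to the focusing mass-critical Schrödinger equation with multiplicative noise in dimensions one and two. We derive both theorems from one linear $L^2$ estimate, without modulation. The estimate rests on a quadratic form that is conserved by the flow linearized at the ground state and differs from the mass by a localized term. The proof also removes the restrictions on frequencies and blow-up points and improves the convergence rate.

## 1. Introduction

Let $d\in\{1,2\}$, $p=1+4/d$ and $f(z)=|z|^{p-1}z$. We consider
$$dX=\big(i\Delta X+if(X)-\mu X\big)\,dt+X\,dW,\qquad W=i\sum_{k=1}^N\phi_k(x)B_k(t),\qquad \mu=\frac12\sum_{k=1}^N\phi_k^2. \tag{1}$$
Here $B$ is a standard Brownian motion in $\mathbb R^N$, and the $\phi_k$ are real, smooth, and bounded with all their derivatives. The noise term is a controlled rough integral, recalled in Section 5. Solutions on $[0,T)$ are only required to be weakly continuous with values in $H^1(\mathbb R^d)$. We write $\|u\|_\Sigma=\|u\|_{H^1}+\|xu\|_{L^2}$.

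Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $\Delta Q-Q+Q^p=0$. Fix distinct points $x_1,\dots,x_K\in\mathbb R^d$, frequencies $\omega_j>0$ and phases $\vartheta_j\in\mathbb R$. For $t<T$ put
$$\tau=T-t,\qquad \lambda_j=\omega_j\tau,\qquad y_j=\frac{x-x_j}{\lambda_j},\qquad \theta_j=\vartheta_j+\frac1{\omega_j^2\tau}-\frac{|x-x_j|^2}{4\tau},$$
$$S_j=\lambda_j^{-d/2}e^{i\theta_j}Q(y_j),\qquad S=\sum_{j=1}^KS_j .$$
We assume that, for some integer $\nu\ge5$,
$$\partial^\beta\phi_k(x_j)=0\qquad\text{for all } j,k\text{ and }|\beta|\le\nu. \tag{2}$$

**Theorem 1.** *Let $0<\alpha<1/2$. Almost surely there is $\tau^*>0$ such that the following holds for every $T\in(0,\tau^*]$.*

*(a) Equation (1) has a solution $X$ on $[0,T)$, with $X(0)\in\Sigma$, which blows up at time $T$ and satisfies*
$$\|e^{-W(t)}X(t)-S(t)\|_\Sigma\le C(T-t)^{\nu-2+\alpha},\qquad 0\le t<T.$$

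*(b) It is the only solution on $[0,T)$ with $\|e^{-W(t)}X(t)-S(t)\|_{H^1}=o((T-t)^3)$ as $t\to T$.*

### Previous results

Without noise, multi-bubble solutions were constructed by Merle [M]. For (1), Su and Zhang treated one bubble in [SZ1] and several bubbles in [SZ2]. In [SZ2] they assume, besides (2), that:

- $\langle x\rangle^2\partial^\beta\phi_k\to0$ at infinity for $\beta\neq0$;
- either the $\omega_j$ are close to each other, or the $x_j$ are far apart.

Their Theorem 2.3 is (a) with exponent $\frac12(\nu-5)+\zeta$ for some $\zeta\in(0,1)$. Their Theorem 2.7 asserts existence and uniqueness in the class
$$\|e^{-W}X-S\|_{H^1}\le C\tau^{3+\zeta}\quad\text{on }[0,T). \tag{3}$$
It is stated for $\nu\ge5$, while the proof in their Section 7.2 assumes $\nu\ge11$.

Röckner, Su and Zhang [RSZ1] added a regular profile to the bubbles. For the equation without noise, Cao, Su and Zhang [CSZ] lowered the exponent in (3) to any positive number; we do not reprove either extension. Both papers keep the restriction on $(\omega_j,x_j)$; see the survey [BRZ].

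All proofs known to us of the results of [SZ2] follow the modulation method of Raphaël and Szeftel [RS]. They use modulation equations, localized masses, an energy–Morawetz functional, a bootstrap and a compactness argument. Uniqueness needs a second functional and an $H^{3/2}$ bound, obtained from Strichartz and local smoothing estimates.

### What is new

The proof below uses none of these tools. Existence follows from a contraction, and uniqueness follows from the same linear estimate.

Theorem 1 contains both theorems of [SZ2], without the two additional assumptions and with a better rate. In particular, the class (3) contains at most one solution for every $\zeta>0$. It contains exactly one if $\nu=5$ and $\zeta\le\alpha$, or if $\nu\ge6$ and $\zeta<1$.

The idea is to change the conserved quantity. The linearized energy of the $j$-th bubble contains the mass with coefficient $\lambda_j^{-2}$. Gluing these energies requires cut-offs, whose errors are not integrable in time. Lemma 3 provides instead a conserved form $\|h\|_{L^2}^2+\langle\Gamma h,h\rangle$ with $\Gamma$ localized. Its main part is the same for every bubble, so the $K$ corrections can simply be added.

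This form is the quasi-particle number of Bogoliubov theory. Its localization is a version of a property of the positive and negative spectral projections used in work on asymptotic stability [BP, BS]. We give a direct proof that needs no scattering theory. The fixed point around an unmodulated bubble goes back to Bourgain and Wang [BW]; see also [BCD, §2]. Normalizing the gauge at the final time, as we do next, parallels [RSZ2].

### The pathwise statement

Put $\psi(t,x)=\sum_k\phi_k(x)(B_k(t)-B_k(T))$ and $v=e^{-i\psi}X$. We check in Section 5 that (1) is equivalent to
$$\partial_tv=i\Delta v+\mathcal Av+if(v),\qquad \mathcal A=-2\nabla\psi\cdot\nabla-\Delta\psi-i|\nabla\psi|^2. \tag{4}$$
Here $i\Delta+\mathcal A=e^{-i\psi}\,i\Delta\,e^{i\psi}$, so $\mathcal A$ is skew-symmetric.

**Theorem 2.** *Let $0\le\alpha<1/2$. There are $\delta\in(0,1)$ and $C>0$ with the following property. Let $B:[0,T]\to\mathbb R^N$ be any continuous path with*
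$$T\le\delta,\qquad |B(t)-B(T)|\le\delta\tau^\alpha\quad(0\le t<T). \tag{5}$$
*Then (4) has a solution $v\in C([0,T);H^2)$ such that*
$$\|\langle x\rangle(v-S)\|_{L^2}+\tau\|\nabla(v-S)\|_{L^2}+\tau^2\|\Delta(v-S)\|_{L^2}\le C\tau^{\nu-1+\alpha}.$$
*Every solution $\tilde v$ of (4) on $[0,T)$ with $\|\tilde v-S\|_{H^1}=o(\tau^3)$ equals $v$.*

With $\alpha=0$, this applies to every continuous path when $T$ is small.

### Notation and quoted results

We regard $L^2$ as a **real** Hilbert space, with $\langle g,h\rangle=\operatorname{Re}\int g\bar h$ and norm $\|\cdot\|$. Operators are real-linear and need not commute with $i$. The differential
$$f'(z)h=\tfrac{p+1}2|z|^{p-1}h+\tfrac{p-1}2|z|^{p-3}z^2\bar h$$
is symmetric. Since $p\in\{3,5\}$, $f$ is a polynomial in $z,\bar z$. Besides textbook analysis and the construction of the rough integral, we use two classical results.

**Weinstein's coercivity** [W, Theorem 2.5 and Appendix B]. Let $L=1-\Delta-f'(Q)$ and $\Lambda=\frac d2+y\cdot\nabla$. Let $\rho$ be the real radial $H^2$ solution of $L\rho=-|y|^2Q$. Both $Q$ and $\rho$ are Schwartz functions. Let $\mathcal E$ consist of $Q$, $i\Lambda Q$, $|y|^2Q$, $i\rho$ and the components of $i\nabla Q$ and $yQ$. Let $E$ be its real span. The map $e\mapsto L(ie)$ acts by
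$$\begin{gathered}Q\mapsto0,\qquad i\Lambda Q\mapsto2Q,\qquad |y|^2Q\mapsto-4i\Lambda Q,\qquad i\rho\mapsto|y|^2Q,\\ i\nabla Q\mapsto0,\qquad yQ\mapsto-2i\nabla Q,\end{gathered} \tag{6}$$
and there is $c>0$ such that
$$\langle Lh,h\rangle\ge c\|h\|_{H^1}^2\qquad\text{for } h\in H^1\cap E^\perp. \tag{7}$$
We write $\Pi$ for the orthogonal projection of $L^2$ onto $E$.

**Kato's theorem** [K, Theorem I], in a special case. Let $k\in\{2,4\}$ and $J=(1-\Delta)^{k/2}$. On a compact time interval, let $A(t)$ be skew-adjoint operators on $L^2$ with domain $H^2$. Suppose that $A(t):H^k\to L^2$ and $[J,A(t)]J^{-1}:L^2\to L^2$ are bounded and norm continuous in $t$. Then $\partial_tw=A(t)w$ has a propagator that is strongly continuous on $H^k$.

## 2. A conserved form at the level of $L^2$

Let $Y$ be the Hilbert space with norm $\|\langle y\rangle^2h\|_{H^1}$. It embeds compactly in $L^2$.

**Lemma 3.** *There is a symmetric operator $\Gamma$ on $L^2$, bounded from $L^2$ to $Y$, such that $1+\Gamma+\Pi\ge c_0$ for some $c_0\in(0,1)$, and*
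$$\langle\Gamma h,iLh\rangle=\langle if'(Q)h,h\rangle\qquad\text{whenever } h\in L^2,\ \langle y\rangle^{-2}\nabla h\in L^2. \tag{8}$$

The left side of (8) is the pairing of $Y$ with $Y^*$. The identity says that $\|h\|^2+\langle\Gamma h,h\rangle$ is conserved by the flow $\partial_sh=-iLh$.

*Proof.* **Step 1: a positive operator.** By (7) and Cauchy–Schwarz, the operator $\mathcal L=L+C_0\Pi$ is coercive on all of $H^1$ if $C_0$ is large. Write $\mathcal L=1-\Delta-\mathcal V$. Then $\langle y\rangle^2\mathcal V$ is bounded on $L^2$.

Since $\langle ih,h\rangle=0$, the Lax–Milgram lemma gives inverses $R_s=(\mathcal L+is)^{-1}$ for $s\in\mathbb R$. They are uniformly bounded on $L^2$, and $R_s^*=R_{-s}$. With $R_s^0=(1-\Delta+is)^{-1}$ we have
$$R_s=R_s^0+R_s^0\mathcal VR_s,$$
so $\|R_s\|\lesssim\langle s\rangle^{-1}$. The symbol of $R^0_s$ and its first two $\xi$-derivatives are $O(\langle\xi\rangle^{-1}\langle s\rangle^{-1/2})$. By Plancherel, $\|R^0_sh\|_Y\lesssim\langle s\rangle^{-1/2}\|\langle y\rangle^2h\|$. Hence
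$$\Gamma_0=\frac1\pi\int_{\mathbb R}R_s^0\mathcal VR_s\,ds$$
converges absolutely as an operator from $L^2$ to $Y$.

The symbol of $\frac1\pi\int_{-n}^nR^0_s\,ds$ is $\frac2\pi\arctan\frac n{1+|\xi|^2}$, which increases to $1$. Therefore, in the strong operator topology,
$$M:=1+\Gamma_0=\lim_{n\to\infty}\frac1\pi\int_{-n}^nR_s\,ds .$$
In particular $M$ is symmetric. For $h\ne0$, the quantity $\langle R_sh,h\rangle=\langle\mathcal LR_sh,R_sh\rangle$ is positive and even in $s$. So $\langle Mh,h\rangle>0$. Since $\Gamma_0$ is compact, $M\ge c$ for some $c>0$.

For $k\in H^2$ we have $R_s\mathcal Lk=k-sR_s(ik)$. Thus $\langle R_s\mathcal Lk,ik\rangle=-s\langle R_s(ik),ik\rangle$ is odd in $s$, and
$$\langle M\mathcal Lk,ik\rangle=0. \tag{9}$$

**Step 2: projection.** By (6), $L(iE)\subset E$. So any $h\in iE\cap E^\perp$ has $\langle Lh,h\rangle=0$, and vanishes by (7). Counting dimensions gives $L^2=iE\oplus E^\perp$. Let $P$ be the projection onto $E^\perp$ along $iE$.

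The operator $iL$ preserves both summands, so it commutes with $P$ on $H^2$. Also $1-P=(1-P)\Pi$. Hence $1-P$ and $1-P^*$ take values in $iE$ and $E$ respectively, which are finite-dimensional spaces of Schwartz functions. Therefore
$$\Gamma:=(iP)^*M(iP)-1=(P^*P-1)+(iP)^*\Gamma_0(iP)$$
is symmetric and bounded from $L^2$ to $Y$. The lower bound follows from $\langle(1+\Gamma)h,h\rangle\ge c\|Ph\|^2$ and $\|(1-P)h\|\lesssim\|\Pi h\|$.

Finally, let $h\in H^2$ and $k=Ph$. Then $iP(iLh)=-Lk=-\mathcal Lk$, so (9) gives $\langle(1+\Gamma)iLh,h\rangle=0$. Since $\langle iLh,h\rangle=-\langle if'(Q)h,h\rangle$, this is (8). Both sides of (8) are continuous for the norm $\|h\|+\|\langle y\rangle^{-2}\nabla h\|$, so the general case follows by density. ∎

## 3. The equation linearized at $K$ bubbles

In Sections 3 and 4 we assume (5) with $\delta$ small. Implicit constants may depend on $d,\nu,\alpha,\phi_k,x_j,\omega_j$ and on the exponents $a,b,n$ below, but not on $\delta$, $T$ or $B$. Only finitely many exponents are used.

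### 3.1 Elementary facts

Define unitary operators $U_j(t)h=\lambda_j^{-d/2}e^{i\theta_j}h(y_j)$, so that $S_j=U_jQ$. Put $V_j=f'(S_j)$ and $V=\sum_jV_j$. Direct computation gives
$$\nabla U_jh=U_j\big(\lambda_j^{-1}\nabla h-\tfrac i2\omega_jyh\big),\qquad (\partial_t-i\Delta-iV_j)U_jh=U_j\big(\partial_th+\lambda_j^{-2}iLh\big), \tag{10}$$
and $\partial_tS_j=i\Delta S_j+if(S_j)$.

By (2), (5) and Taylor's formula,
$$|\partial^\beta\psi|\lesssim\delta\tau^\alpha(\tau|y_j|)^{n-|\beta|}\qquad\text{for }|\beta|\le n\le\nu+1. \tag{11}$$

For $l\ne j$ we have $\langle y_j\rangle\langle y_l\rangle\gtrsim\tau^{-1}$. So a product containing Schwartz profiles of two different bubbles is $O(\tau^n)$ for every $n$, in $L^1\cap L^\infty$. The same holds after taking $x$-derivatives or multiplying by $\langle x\rangle$. We call such products *interaction terms*.

Put $\mathcal A_j=\mathcal A+i\sum_{l\ne j}V_l$. Then
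$$|\langle\mathcal A_jw,U_jh\rangle|\lesssim\tau^{n-2}\,\|\langle y\rangle^nh\|_{H^1}\,\|w\|\qquad\text{for }2\le n\le\nu+1. \tag{12}$$
Indeed, move $\mathcal A$ onto $U_jh$ and use (10) and (11). For the other terms use $|V_l|\lesssim\tau^{-2}\langle y_l\rangle^{-n}\lesssim\tau^{n-2}\langle y_j\rangle^n$.

We study the linear equation
$$\partial_tw=i(\Delta+V)w+\mathcal Aw+g, \tag{13}$$
with $w\in L^\infty_{\rm loc}([0,T);H^1)$ and $g\in L^\infty_{\rm loc}([0,T);L^2)$. By (10), $h_j=U_j^{-1}w$ satisfies
$$\partial_th_j=-\lambda_j^{-2}iLh_j+U_j^{-1}(\mathcal A_jw+g). \tag{14}$$

For $L^2$-valued functions $w$ and scalar functions $q$ on $[0,T)$, write
$$\|w\|_b=\sup_t\tau^{-b}\|w(t)\|,\qquad |q|_b=\sup_t\tau^{-b}|q(t)|.$$
We also use the rescaled $H^2$ norms
$$\|w(t)\|_*=\|w(t)\|+\tau^2\|\Delta w(t)\|,\qquad \|w\|_{*,b}=\sup_t\tau^{-b}\|w(t)\|_* .$$

### 3.2 The basic estimate

**Lemma 4.** *Let $b\ge1$. If $w$ solves (13) and $\|w\|_b<\infty$, then*
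$$\|w\|_b\lesssim\max_{j,\ e\in\mathcal E}|\langle w,U_je\rangle|_b+\|g\|_{b-1}.$$

*Proof.* Let
$$\mathcal N(t)=\|w\|^2+\sum_j\langle\Gamma h_j,h_j\rangle .$$
We first justify differentiating $\mathcal N$. Locally in time, $w$ is bounded in $H^1$ and Lipschitz in $H^{-1}$. So $w$ and $h_j$ are continuous in $L^2$, and $\frac d{dt}\|w\|^2=2\langle\partial_tw,w\rangle$. By (10), $\langle y\rangle^{-1}\nabla h_j$ is locally bounded in $L^2$, so (14) shows that $h_j$ is locally Lipschitz in $Y^*$. The increment of $\langle\Gamma h_j,h_j\rangle$ over $[s,t]$ equals $\langle\Gamma(h_j(t)+h_j(s)),h_j(t)-h_j(s)\rangle$. Hence this function is locally Lipschitz, with derivative $2\langle\Gamma h_j,\partial_th_j\rangle$.

Since $i\Delta+\mathcal A$ is skew-symmetric, (13) and (14) give
$$\frac12\frac d{dt}\|w\|^2=\sum_j\lambda_j^{-2}\langle if'(Q)h_j,h_j\rangle+\langle g,w\rangle,$$
$$\frac12\frac d{dt}\langle\Gamma h_j,h_j\rangle=-\lambda_j^{-2}\langle\Gamma h_j,iLh_j\rangle+\langle\mathcal A_jw+g,U_j\Gamma h_j\rangle .$$
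The singular terms cancel by (8). By (12) with $n=2$, we obtain $|\mathcal N'|\lesssim\|w\|^2+\|w\|\|g\|$. Since $\mathcal N\to0$ as $t\to T$,
$$|\mathcal N|_{2b}\lesssim T\|w\|_b^2+\|w\|_b\|g\|_{b-1}. \tag{15}$$

For a lower bound, fix disjoint balls centered at the $x_j$. Let $\chi_j$ be the indicator function of the $j$-th ball, written in the variable $y_j$. Then $\sum_j\|\chi_jh_j\|^2\le\|w\|^2$. The operator $\tilde\Gamma=\Gamma+\Pi$ is symmetric and bounded from $L^2$ to $Y$, so $\|\tilde\Gamma-\chi_j\tilde\Gamma\chi_j\|\lesssim\tau^2$. By Lemma 3,
$$\mathcal N+\sum_j\|\Pi h_j\|^2\ge\|w\|^2-(1-c_0)\sum_j\|\chi_jh_j\|^2-C\tau^2\|w\|^2\ge\frac{c_0}2\|w\|^2 .$$
Finally, $\|\Pi h_j\|\lesssim\max_{e\in\mathcal E}|\langle w,U_je\rangle|$. Combine these bounds with (15) and absorb the terms containing $\|w\|_b$. ∎

### 3.3 Solving backward from the blow-up time

Because of the chain of length four in (6), two components of the source must decay faster than the rest. Define
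$$[g]_a=\|g\|_a+\max_j\Big(|\langle g,U_j(i\Lambda Q)\rangle|_{a+1}+|\langle g,S_j\rangle|_{a+2}\Big).$$
Note that $[g]_a\lesssim\|g\|_{a+2}$.

**Proposition 5.**

*(i) Let $a\ge3$. If $w$ solves (13) and $\|w\|_a<\infty$, then $\|w\|_a\lesssim[g]_a$.*

*(ii) Let $a\ge4$ and $g\in C([0,T);H^2)$, with $[g]_a+\|g\|_{*,a}<\infty$. Then (13) has a unique solution with $\|w\|_a<\infty$. It belongs to $C([0,T);H^2)$, and*
$$\|w\|_{*,a}\lesssim[g]_a+\|g\|_{*,a}. \tag{16}$$

*Proof of (i).* Fix $j$. Put $q_e=\langle w,U_je\rangle$ and $D=[g]_a+T\|w\|_a$. By (14), and (12) with $n=5$,
$$q_e'=\lambda_j^{-2}q_{L(ie)}+\langle g,U_je\rangle+O(D\tau^{a+2}).$$
Each $q_e$ tends to $0$ as $t\to T$. Integrating from $T$, in the order of (6), gives
$$|q_Q|_{a+3},\quad|q_{i\Lambda Q}|_{a+2},\quad|q_{|y|^2Q}|_{a+1},\quad|q_{i\rho}|_a,\quad|q_{i\nabla Q}|_{a+1},\quad|q_{yQ}|_a\ \lesssim\ D.$$
Lemma 4 now gives $\|w\|_a\lesssim D$, and the term $T\|w\|_a$ is absorbed.

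*Proof of (ii).* Uniqueness follows from (i).

**Step 1: sources vanishing near $T$.** Suppose that $g=0$ on some $[t_0,T)$. In this step we allow $a\ge3$.

Kato's theorem applies to $i\Delta+\mathcal A$, because $[J,\mathcal A]$ is a differential operator of order $k$ whose coefficients are bounded and uniformly continuous in $t$. On $[0,t_0]$, $iV$ is a bounded perturbation in $H^k$. So Duhamel's formula gives a solution $w$ of (13) vanishing on $[t_0,T)$, and $g\mapsto w$ is continuous on $C([0,t_0];H^k)$ for $k=2,4$. We claim that
$$\|\Delta w\|_{a-2}\lesssim\|w\|_a+\|g\|_{*,a}. \tag{17}$$
Together with (i), this gives (16). To prove (17) we may assume, by mollifying in $x$, that $g$ and $w$ are continuous in $H^4$.

Fix a real $m\in C_c^\infty(\mathbb R^d)$ equal to $\omega_j^{-2}$ near each $x_j$. Put
$$H=i(\Delta+V),\qquad Z=H-i\tau^{-2}m,\qquad z=Zw.$$
Then $z$ solves (13) with source
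$$g_1=\big(\partial_tZ+[Z,H]\big)w+[Z,\mathcal A]w+Zg,$$
and
$$\partial_tZ+[Z,H]=i\big(\partial_tV-\tau^{-2}m[i,V]\big)+\tau^{-2}[m,\Delta]-2i\tau^{-3}m .$$
From $V_j=\lambda_j^{-2}e^{i\theta_j}f'(Q(y_j))e^{-i\theta_j}$ we get $\partial_tV_j=(\partial_t\theta_j)[i,V_j]+O(\tau^{-3})$. Moreover $|\partial_t\theta_j-\tau^{-2}m|\lesssim|y_j|^2$. Hence $\partial_tV-\tau^{-2}m[i,V]=O(\tau^{-3})$, uniformly in $x$.

Next, $[i\Delta,\mathcal A]$ is a second-order operator with bounded coefficients. The commutator $[Z-i\Delta,\mathcal A]$ is a pointwise multiplier of size $O(\tau^{-3})$, because the first-order part of $\mathcal A$ is a real vector field. Altogether,
$$\|g_1\|\lesssim\tau^{-3}\|w\|+\tau^{-2}\|\nabla w\|+\|\Delta w\|+\tau^{-2}\|g\|_* .$$
We also have $\|z-i\Delta w\|\lesssim\tau^{-2}\|w\|$ and, integrating by parts, $|\langle z,U_je\rangle|\lesssim\tau^{-2}\|w\|$.

Apply Lemma 4 to $z$ with $b=a-2$, and use $\|\nabla w\|^2\le\|w\|\|\Delta w\|$. This gives
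$$\|\Delta w\|_{a-2}\lesssim\|w\|_a+\|w\|_a^{1/2}\|\Delta w\|_{a-2}^{1/2}+T\|\Delta w\|_{a-2}+\|g\|_{*,a}.$$
All these norms are finite, so (17) follows.

**Step 2: general sources.** Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let $w_n$ be the solution from Step 1 with source $g_n=\chi(n\tau)g$. The $w_n$ satisfy (16) uniformly, and
$$[g_n-g]_{a-1}+\|g_n-g\|_{*,a-1}=O(1/n).$$
By Step 1 with exponent $a-1$, $(w_n)$ is Cauchy for $\|\cdot\|_{*,a-1}$. Its limit solves (13) and satisfies (16). ∎

## 4. Proof of Theorem 2

Put $a=\nu-1+\alpha\ge4$. The function $v=S+r$ solves (4) exactly when $r$ solves (13) with source
$$G(r)=\mathcal AS+i\Big(f(S+r)-\sum_jf(S_j)-Vr\Big).$$

**The source at $r=0$.** We claim that
$$[G(0)]_a+\|G(0)\|_{*,a}+\|\langle x\rangle G(0)\|_a\lesssim\delta. \tag{18}$$
The function $f(S)-\sum_jf(S_j)$ and the pairings $\langle\mathcal AS_l,U_je\rangle$ with $l\ne j$ involve only interaction terms. They contribute $O(T)$ to (18).

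By (10), and (11) with $n=\nu+1$, we have $\|\mathcal AS_j\|_*+\|\langle x\rangle\mathcal AS_j\|\lesssim\delta\tau^a$. Skew-symmetry gives $\langle\mathcal AS_j,S_j\rangle=0$. Finally, evaluating the derivatives of $\psi$ at $x_j+\lambda_jy$,
$$U_j^{-1}\mathcal AS_j=-2\lambda_j^{-1}\nabla\psi\cdot\nabla Q-(\Delta\psi)Q+i\big(\omega_j\,y\cdot\nabla\psi-|\nabla\psi|^2\big)Q .$$
Only the imaginary part pairs with $i\Lambda Q$. Hence $|\langle\mathcal AS_j,U_j(i\Lambda Q)\rangle|\lesssim\delta\tau^{\nu+\alpha}=\delta\tau^{a+1}$. This proves (18).

**Contraction.** Let $\Phi(r)$ be the solution given by Proposition 5(ii) with source $G(r)$. By (18), $\|\Phi(0)\|_{*,a}\le C_1\delta$. Consider the complete metric space
$$\mathcal B=\{r\in C([0,T);H^2):\ \|r\|_{*,a}\le2C_1\delta\}.$$
The space $H^2$ is an algebra embedded in $L^\infty$, and $(p-1)d/2=2$. Rescaling gives
$$\|w\|_{L^\infty}\lesssim\tau^{-d/2}\|w\|_*,\qquad\|w_1\cdots w_p\|_*\lesssim\tau^{-2}\|w_1\|_*\cdots\|w_p\|_* .$$
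Also $\|S\|_*\lesssim1$.

The coefficients of $f'(S)-V$ are interaction terms. Each monomial in the coefficients of $f'(S+r)-f'(S)$ has degree $p-1$ and contains $r$ or $\bar r$. For $r\in\mathcal B$ we have $\tau^{-2}\|r\|_*\lesssim\delta\tau^2$, since $a\ge4$. Therefore
$$\|f'(S+r)-V\|_{L^\infty}\lesssim\delta\tau^2,\qquad\|(f'(S+r)-V)w\|_*\lesssim\delta\tau^2\|w\|_*\qquad(r\in\mathcal B). \tag{19}$$
Since $G'(r)=i(f'(S+r)-V)$ and $\mathcal B$ is convex, Proposition 5(ii) gives
$$\|\Phi(r)-\Phi(\tilde r)\|_{*,a}\lesssim\|G(r)-G(\tilde r)\|_{*,a+2}\lesssim\delta\|r-\tilde r\|_{*,a}.$$
So $\Phi$ is a contraction of $\mathcal B$ for small $\delta$. Let $r$ be its fixed point and $v=S+r$. By interpolation, $\|\nabla r\|\lesssim\delta\tau^{a-1}$.

**The weight.** For $R>0$ let $\eta(x)=\min(R,|x-x_1|,\dots,|x-x_K|)$. Then $|\nabla\eta|\le1$ and $\eta|V|\lesssim\tau^{-1}$. By (19), $|G(r)-G(0)|\lesssim|r|$ pointwise. Pairing the equation for $r$ with $\eta^2r$ gives, uniformly in $R$,
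$$\begin{aligned}\Big|\frac d{dt}\|\eta r\|^2\Big|&\lesssim\|\eta r\|\big(\|\nabla r\|+\tau^{-1}\|r\|+\|\eta G(0)\|+\|\eta r\|\big)\\&\lesssim\tau^{a-1}\|\eta r\|+\|\eta r\|^2 .\end{aligned}$$
Since $\|\eta r\|\to0$ as $t\to T$, Gronwall's lemma yields $\|\eta r\|\lesssim\tau^a$. Letting $R\to\infty$ gives $\|\langle x\rangle r\|\lesssim\tau^a$. This proves the existence statement.

**Uniqueness.** The difference $w=\tilde v-v$ solves (13) with $g=i(f(v+w)-f(v)-Vw)$. By (19),
$$|g|\lesssim\delta\tau^2|w|+|v|^{p-2}|w|^2+|w|^p .$$
The Gagliardo–Nirenberg inequalities give $\||w|^p\|\lesssim\|\nabla w\|^2\|w\|^{p-2}$ and
$$\begin{aligned}\|vw^2\|&\le\|v\|_{L^\infty}\|w\|_{L^4}^2\lesssim\tau^{-1}\|\nabla w\|\|w\|&&(d=2),\\ \|v^3w^2\|&\le\|v\|_{L^\infty}^2\|v\|\,\|w\|_{L^\infty}^2\lesssim\tau^{-1}\|\nabla w\|\|w\|&&(d=1).\end{aligned}$$
Hence, in both dimensions,
$$\|g\|\lesssim\big(\delta\tau^2+\tau^{-1}\|w\|_{H^1}+\|w\|_{H^1}^{p-1}\big)\|w\|. \tag{20}$$

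On some interval $[T_0,T)$ we have $\|w\|_{H^1}\le\|\tilde v-S\|_{H^1}+\|r\|_{H^1}\lesssim\delta\tau^3$. There, (20) gives $\|g\|\lesssim\delta\tau^2\|w\|$. Proposition 5(i) holds on $[T_0,T)$ with the same constant. With exponent $3$ and norms taken on that interval, it gives
$$\|w\|_3\lesssim\|g\|_5\lesssim\delta\|w\|_3<\infty .$$
So $w=0$ on $[T_0,T)$. On $[0,T_0]$, (13) and (20) give $|\frac d{dt}\|w\|^2|\le C\|w\|^2$ for some finite $C$. So $w=0$ there too. ∎

## 5. The rough equation and the proof of Theorem 1

We recall the definition of solution from [SZ2]. Fix $\gamma\in(\frac13,\frac12)$ and write $Z_{st}=Z(t)-Z(s)$ for the increments of a path $Z$. All remainders below are locally uniform in $0<s<t<T$.

Almost surely $B$ is locally $\gamma$-Hölder, and the Itô integrals $\mathbb B^{lk}_{st}=\int_s^tB_{l,s\sigma}\,dB_k(\sigma)$ are $O(|t-s|^{2\gamma})$ and satisfy
$$\mathbb B^{lk}_{st}+\mathbb B^{kl}_{st}=B_{l,st}B_{k,st}-\delta_{lk}(t-s). \tag{21}$$
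Fix such a sample, and put $F(X)=i\Delta X+if(X)$. A weakly continuous $X:[0,T)\to H^1$ *solves* (1) if the following two conditions hold for every $\varphi\in C_c^\infty$.

1. The functions $Y_k=\langle i\phi_kX,\varphi\rangle$ and $Y'_{lk}=-\langle\phi_l\phi_kX,\varphi\rangle$ are locally $\gamma$-Hölder, and $Y_{k,st}=\sum_lY'_{lk}(s)B_{l,st}+O(|t-s|^{2\gamma})$.
2. $\langle X_{st},\varphi\rangle=\int_s^t\langle F(X)-\mu X,\varphi\rangle\,d\sigma+\sum_k\int_s^tY_k\,dB_k$.

Under condition 1, Gubinelli's rough integral exists [FH, Theorem 4.10]. It is the unique additive function of the interval $[s,t]$ such that
$$\int_s^tY_k\,dB_k=Y_k(s)B_{k,st}+\sum_lY'_{lk}(s)\mathbb B^{lk}_{st}+o(t-s). \tag{22}$$

The definition in [SZ2] asks only for continuity against test functions. Together with (3), that implies weak continuity in $H^1$, so our class contains their uniqueness class.

The next lemma is a version of [SZ1, Theorem 2.10]. We prove it because we need it without extra regularity assumptions.

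**Lemma 6.** *A weakly continuous $X:[0,T)\to H^1$ solves (1) if and only if $v=e^{-i\psi}X$ solves (4) in the sense of distributions.*

*Proof.* By Rellich's theorem, $F(X)$ is continuous in time with values in $\mathcal D'$. Consider the statement
$$X(t)-e^{W_{st}}X(s)-(t-s)F(X(s))=o(t-s)\quad\text{in }\mathcal D'. \tag{23}$$
By Banach–Steinhaus, convergence of a sequence in $\mathcal D'$ is uniform on compact sets of test functions. So we may multiply such a statement by $e^{\pm i\psi(t)}$. Since $W_{st}=i\psi_{st}$, (23) is equivalent to
$$v_{st}=(t-s)e^{-i\psi(t)}F(X(s))+o(t-s),$$
and hence to (4).

On the other hand, assume condition 1. By (21), (22) and $3\gamma>1$,
$$\begin{aligned}\sum_k\int_s^tY_k\,dB_k&=\big\langle\big(W_{st}+\tfrac12W_{st}^2+(t-s)\mu\big)X(s),\varphi\big\rangle+o(t-s)\\&=\big\langle\big(e^{W_{st}}-1+(t-s)\mu\big)X(s),\varphi\big\rangle+o(t-s).\end{aligned}$$
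An additive function of intervals that is $o(t-s)$ vanishes. So, given condition 1, condition 2 is equivalent to (23).

It remains to see that (4) implies condition 1. A solution of (4) is locally Lipschitz in $H^{-1}$. Hence $X_{st}=W_{st}X(s)+O(|t-s|^{2\gamma})$ in $H^{-1}$, which gives condition 1. ∎

*Proof of Theorem 1.* Choose $\alpha'\in(\alpha,\frac12)$. Almost surely $B$ is $\alpha'$-Hölder on $[0,1]$, so (5) holds for all $T$ below some $\tau^*>0$. Let $v$ be given by Theorem 2 and put $X=e^{i\psi}v$. By Lemma 6, $X$ solves (1), and
$$e^{-W(t)}X(t)-S(t)=e^{-W(T)}\big(v(t)-S(t)\big)+\big(e^{-W(T)}-1\big)S(t). \tag{24}$$
Multiplication by $e^{\pm W(T)}$ is bounded on $H^1$ and on $\Sigma$. By (2), the last term in (24) is $O(\tau^\nu)$ in $\Sigma$. This gives the estimate in (a). That estimate implies $X(0)\in\Sigma$, and it implies blow-up because $\|\nabla S(t)\|\gtrsim\tau^{-1}$ near $T$.

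Let $\tilde X$ be any solution as in (b). By Lemma 6, $\tilde v=e^{-i\psi}\tilde X$ solves (4). By (24) for $\tilde X$, we have $\|\tilde v-S\|_{H^1}=o(\tau^3)$. Theorem 2 gives $\tilde v=v$, so $\tilde X=X$. ∎

## References

[BCD] V. Banica, R. Carles, T. Duyckaerts, *Minimal blow-up solutions to the mass-critical inhomogeneous NLS equation*, Comm. Partial Differential Equations 36 (2011); arXiv:0904.1317.

[BRZ] V. Barbu, M. Röckner, D. Zhang, *Recent progress on multi-bubble blow-ups and multi-solitons to (stochastic) focusing nonlinear Schrödinger equations*, Vietnam J. Math. (2023); arXiv:2210.17010.

[BW] J. Bourgain, W. Wang, *Construction of blowup solutions for the nonlinear Schrödinger equation with critical nonlinearity*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 197–215.

[BP] V. S. Buslaev, G. S. Perelman, *On the stability of solitary waves for nonlinear Schrödinger equations*, Amer. Math. Soc. Transl. Ser. 2, 164 (1995), 75–98.

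[BS] V. S. Buslaev, C. Sulem, *On asymptotic stability of solitary waves for nonlinear Schrödinger equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 20 (2003), 419–475.

[CSZ] D. Cao, Y. Su, D. Zhang, *On uniqueness of multi-bubble blow-up solutions and multi-solitons to $L^2$-critical nonlinear Schrödinger equations*, arXiv:2105.14554.

[FH] P. Friz, M. Hairer, *A Course on Rough Paths*, Springer, 2014.

[K] T. Kato, *Linear evolution equations of "hyperbolic" type, II*, J. Math. Soc. Japan 25 (1973), 648–666.

[M] F. Merle, *Construction of solutions with exactly $k$ blow-up points for the Schrödinger equation with critical nonlinearity*, Comm. Math. Phys. 129 (1990), 223–240.

[RS] P. Raphaël, J. Szeftel, *Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS*, J. Amer. Math. Soc. 24 (2011), 471–546.

[RSZ1] M. Röckner, Y. Su, D. Zhang, *Multi-bubble Bourgain–Wang solutions to nonlinear Schrödinger equation*, arXiv:2110.04107.

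[RSZ2] M. Röckner, Y. Su, D. Zhang, *Multi solitary waves to stochastic nonlinear Schrödinger equations*, Probab. Theory Related Fields 186 (2023), 813–876.

[SZ1] Y. Su, D. Zhang, *Construction of minimal mass blow-up solutions to rough nonlinear Schrödinger equations*, J. Funct. Anal. 284 (2023); arXiv:2002.09659.

[SZ2] Y. Su, D. Zhang, *On the multi-bubble blow-up solutions to rough nonlinear Schrödinger equations*, arXiv:2012.14037. Journal version: *On the multi-bubble blow-up solutions to focusing mass-critical stochastic nonlinear Schrödinger equations in dimensions one and two*, Probab. Theory Related Fields 193 (2025), 163–246. Statements and numbering quoted here are those of the December 2020 arXiv version.

[W] M. I. Weinstein, *Modulational stability of ground states of nonlinear Schrödinger equations*, SIAM J. Math. Anal. 16 (1985), 472–491.
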